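\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{df}[theo]{Definition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{Rem}[theo]{Remark}
\newcommand{\CQFD}{\hfill $\square$}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Rescaled textured random balls and conformally covariant, reflection positive stable fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gaussian limit of the weighted random balls model is M\"obius covariant and, in the plane, reflection positive. Its $\alpha$-stable limit has neither property. For every $d\geq2$, every $\alpha\in(1,2)$ and every self-similarity index of the zoom-out regime, we construct a mixing $\alpha$-stable generalized field on $\real^d$ which is covariant under the whole M\"obius group. It is the universal scaling limit of weighted random balls that carry a Gaussian multiplicative chaos, and it is reflection positive when $d=2$. For $d\geq3$ we prove a general obstruction: an ergodic isotropic symmetric stable field is never reflection positive if its spectral functions have finite local dimension on a set of positive volume.
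\end{abstract}

\section*{Introduction}

Random balls models were introduced to explain how self-similar fields arise from a simple microscopic mechanism, see \cite{KLNS,KT,BEK}. In \cite{BD}, Breton and Dombry give the balls heavy tailed weights. For $d<\beta<\alpha d$, zooming out leads them to an $\alpha$-stable field $Z_\alpha$ which is stationary, isotropic and self-similar with index
$$
-\Delta,\qquad\mbox{where}\quad \Delta=(\beta-d)/\alpha .
$$

When $\alpha=2$, these invariances determine the field, by a theorem of Dobrushin \cite{Dob}: the covariance is a multiple of $|x-y|^{-2\Delta}$. The field then has two further properties. It is covariant under all M\"obius transformations. It is also reflection positive in the sense of Osterwalder and Schrader \cite{OS} as soon as $2\Delta\geq d-2$, hence always in the plane, see \cite{FL}. These are the properties expected of the scaling limit of a critical spin system, which was the original motivation for self-similar fields. When $\alpha<2$, the three invariances no longer determine the law, and we shall see that $Z_\alpha$ has neither property. One is led to ask whether a stable field with dependence can have all the symmetries of its Gaussian counterpart.

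There are two degenerate examples. Stable white noise has no dependence, and a Gaussian field multiplied by a suitable random constant is stable but not ergodic. Beyond these, the closest results we know are negative. Albeverio, Gottschalk and Wu \cite{AGW} studied convolutions of L\'evy noise as candidates for Euclidean quantum fields, and Albeverio and Gottschalk \cite{AG} proved that positivity holds for these models only if the noise is Gaussian. Their argument works with moments of all orders, so it does not apply to stable fields. Conformally covariant fields have been built from Poisson discs and loops by exponentiation \cite{CGPR}, but they have finite variance.

In this paper we answer the question affirmatively in the plane, for all $1<\alpha<2$ and $2<\beta<2\alpha$. We replace the uniform density on each ball by a multiplicative chaos. In every dimension, the rescaled model converges to a mixing, M\"obius covariant stable field $Y_\alpha$ with the same index as $Z_\alpha$. For $d=2$ this field is reflection positive. To our knowledge, it is the first ergodic stable field with dependence that has these properties. We then show that the restriction to the plane does not come from the construction. For $d\geq3$, reflection positivity is incompatible with ergodicity for every isotropic symmetric stable field whose spectral functions are not lacunary (Definition~\ref{df:thick}). This needs neither moments nor self-similarity. The lacunary case is not settled here.

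The model is described in Section~\ref{sec:model}. Section~\ref{sec:result} contains the statements, with remarks on the origin of the tools we use. All proofs are in Section~\ref{sec:proof}.

\section{Model of textured random balls}
\label{sec:model}

Throughout, $d\geq2$, $B(x,r)$ is the open Euclidean ball, $\DD$ is the space of real smooth compactly supported functions on $\real^d$, and $\DD'$ is its dual. The letters $c,C$ denote positive constants which may vary from line to line.

Let $H$ be a centered Gaussian generalized field on an open set of $\real^d$, with covariance
\begin{equation}
\label{eq:cov}
-\log|x-y|+k(x,y),\qquad k\mbox{ continuous}.
\end{equation}
Let $\gamma>0$ with $\gamma^2<2d$. The \emph{chaos} of $H$ is the random measure
$$
K(dx)=\lim_{\delta\to0}\exp\Big(\gamma H_\delta(x)-\frac{\gamma^2}2\ee[H_\delta(x)^2]\Big)dx,
$$
where $H_\delta$ is a mollification of $H$. The limit exists in probability, does not depend on the mollifier, and has the Lebesgue measure as its mean. We use the following standard facts, see \cite{Kah,RV,Sha,BP}.
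\begin{description}
\item{(C1)} For a relatively compact ball $B$, $K(B)>0$ almost surely and $\ee[K(B)^p]<\infty$ for all $p\in(-\infty,2d/\gamma^2)$.
\item{(C2)} (Kahane's inequality.) If the covariance of $H_1$ is pointwise at most that of $H_2$, then $\ee[\Phi(K_1(f))]\leq\ee[\Phi(K_2(f))]$ for bounded compactly supported $f\geq0$, and for $\Phi(t)=e^{-t}$, $t^{-1}$ or $t^p$ with $1<p<2$.
\item{(C3)} Let $g$ be a M\"obius transformation, with linear dilation factor $|g'|$. If $K'$ is the chaos of $H\circ g$, then $K(f)=K'(|g'|^df\circ g)$.
\end{description}

Fix such a field $H$ on $B(0,2)$. The \emph{textured ball} with center $x$ and radius $r$ is the measure
$$
K_{x,r}(f)=r^d\int_{B(0,1)}f(x+rz)K(dz).
$$
Let $F$ be a probability measure with compact support in $(0,\infty)$, and let $G\neq\delta_0$ be a symmetric probability measure on $\real$. Let $\mathcal N_\lambda$ be a Poisson random measure with intensity $\lambda\,dx\,F(dr)G(dm)\mathbb P(dK)$. After the radii have been multiplied by $\rho$, the total weight of $f\in\DD$ is the finite sum
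$$
M_\rho(f)=\int m\,K_{x,\rho r}(f)\;\mathcal N_{\lambda(\rho)}(dx,dr,dm,dK).
$$
For $\gamma=0$, we would have $K_{x,r}(f)=\int_{B(x,r)}f$, which is the functional of \cite{BD}. We study the zoom-in limit $\rho\to+\infty$. Neither the radii nor the weights are assumed to have heavy tails.

\section{Results}
\label{sec:result}

From now on $1<\alpha<2$, and $c_\alpha=\int_0^\infty(1-\cos s)s^{-1-\alpha}ds$.

\subsection{Preliminaries on stable fields}

By a \emph{stable field} we mean a linear process $(X(f))_{f\in\DD}$ such that
$$
\ee[e^{iX(f)}]=e^{-N(f)^\alpha},\qquad N(f)^\alpha=\int_{\DD'}|\phi(f)|^\alpha\,\Sigma(d\phi).
$$
Here the \emph{spectral measure} $\Sigma$ is $\sigma$-finite and the seminorm $N$ is continuous on $\DD$. In particular, all our stable fields are symmetric.

The \emph{L\'evy measure} $Q$ of $X$ is the image of $(2c_\alpha)^{-1}|m|^{-1-\alpha}dm\,\Sigma(d\phi)$ under $(m,\phi)\mapsto m\phi$, restricted to $\DD'\setminus\{0\}$. We write $Q(A)$ for $\int A\,dQ$. Then
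\begin{equation}
\label{eq:Q}
N(f)^\alpha=Q\big(1-\cos\phi(f)\big),\qquad Q(|\phi(f)|>t)=Ct^{-\alpha}N(f)^\alpha .
\end{equation}
The measure $Q$ is $\sigma$-finite and is determined by the law of $X$, by uniqueness in the L\'evy--Khintchine formula. It therefore inherits the invariances of $X$. Isotropy refers to the full orthogonal group. Ergodicity and mixing refer to translations.

Let $\HH=\{x_d>0\}$, and let $\theta$ be the reflection in $\partial\HH$, acting on points, functions and distributions.

\begin{df}
\
\begin{description}
\item{i)} $X$ is \emph{M\"obius covariant with dimension $\Delta$} if $X(|g'|^{d-\Delta}f\circ g)$ has the law of $X(f)$, for every M\"obius transformation $g$ of $\real^d\cup\{\infty\}$ and every $f\in\DD$ whose support does not contain $g(\infty)$.
\item{ii)} A stationary isotropic field $X$ is \emph{reflection positive} if
$$
\sum_{j,l=1}^n z_j\bar z_l\,\ee\big[e^{iX(f_j-\theta f_l)}\big]\geq0
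$$
for all $z_1,\dots,z_n\in\mathbb C$ and all $f_1,\dots,f_n\in\DD$ supported in $\HH$.
\end{description}
\end{df}
By linearity, the identity in i) holds for finite-dimensional distributions. It contains stationarity, isotropy and self-similarity with index $-\Delta$, meaning that $X(a^{-d}f(\cdot/a))$ has the law of $a^{-\Delta}X(f)$. Property ii) is the moment-free form of the Osterwalder--Schrader condition, see \cite{Heg}.

For symmetric weights and up to a constant, the field $Z_\alpha$ of \cite{BD} is given by
$$
N(f)^\alpha=\int_{\real^d\times\real^+}\Big|\int_{B(x,r)}f\Big|^\alpha r^{-1-\beta}dx\,dr .
$$

\begin{prop}
\label{prop:balls}
For $d<\beta<\alpha d$, the field $Z_\alpha$ is neither M\"obius covariant nor reflection positive.
\end{prop}

\begin{Rem}
\label{rem:range}
{\rm The range $d<\beta<\alpha d$ is the natural one for any model of weighted grains. Let $X\neq0$ be stationary and self-similar with index $-\Delta$, with $\Sigma$ carried by positive measures. Cut a half-open cube into $2^d$ equal cubes. The superadditivity of $t^\alpha$ and the triangle inequality for $N$ give $2^{d}2^{\alpha(\Delta-d)}\leq1\leq2^{\Delta}$. With $\beta=d+\alpha\Delta$, this reads $d\leq\beta\leq\alpha d$. The endpoints are realized by a constant field and by white noise.}
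\end{Rem}

\subsection{A M\"obius covariant stable field}

Fix $\beta\in(d,\alpha d)$ and define $\gamma>0$ by
\begin{equation}
\label{eq:param}
\Delta=\frac{\beta-d}\alpha=\frac{(\alpha-1)\gamma^2}2 .
\end{equation}
The condition $\beta<\alpha d$ is then exactly the moment condition $\alpha<2d/\gamma^2$ of (C1).

Let $h$ be the Gaussian field on $\real^d$, defined modulo constants, with covariance $-\log|x-y|$. A \emph{reference measure} is a compactly supported probability measure $\omega$ whose potential $u_\omega(x)=\int\log|x-y|\,\omega(dy)$ is finite and continuous. Put
$$
e_\omega=\int u_\omega\,d\omega,\qquad w_\omega=2u_\omega-e_\omega .
$$
The field $h^\omega=h-h(\omega)$ has covariance
$$
C_\omega(x,y)=-\log|x-y|+u_\omega(x)+u_\omega(y)-e_\omega .
$$
Let $K^\omega$ be its chaos, and set
$$
\mu^\omega(dx)=e^{-\Delta w_\omega(x)}K^\omega(dx).
$$
We define $Y_\alpha$ as the stable field whose spectral measure is the law of $\mu^\omega$:
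\begin{equation}
\label{eq:Y}
\ee[e^{iY_\alpha(f)}]=\exp\big(-\ee[|\mu^\omega(f)|^\alpha]\big).
\end{equation}

\begin{theo}
\label{theo:conformal}
Let $d\geq2$, $1<\alpha<2$ and $d<\beta<\alpha d$.
\begin{description}
\item{i)} The law of $Y_\alpha$ does not depend on $\omega$.
\item{ii)} $Y_\alpha$ is M\"obius covariant with dimension $\Delta$. In particular it is stationary, isotropic and self-similar with index $(d-\beta)/\alpha$.
\item{iii)} $Y_\alpha$ is mixing. More precisely, for $f_1,f_2\in\DD$ and $|a|\to\infty$,
$$
N\big(f_1+f_2(\cdot-a)\big)^\alpha=N(f_1)^\alpha+N(f_2)^\alpha+O\big(|a|^{-\alpha^2\gamma^2/4}\big).
$$
\item{iv)} If $f_1,f_2\in\DD$ are non-negative and non-zero, $Y_\alpha(f_1)$ and $Y_\alpha(f_2)$ are not independent.
\end{description}
\end{theo}

\begin{Rem}
{\rm For $\alpha=2$, a direct computation gives $\ee[\mu^\omega(f)^2]=\iint f(x)f(y)|x-y|^{-2\Delta}dx\,dy$. Thus \eqref{eq:Y} defines a multiple of $Z_2$, and the families $Y_\alpha$ and $Z_\alpha$ start from the same Gaussian field.}
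\end{Rem}

\begin{Rem}
{\rm The Cameron--Martin computation behind i) and ii) is the one that gives the stationarity of Brown--Resnick fields \cite{KSH} and the M\"obius covariance of Liouville theory \cite{DKRV}, see also \cite{LO} for $d>2$. In the language of \cite{DKRV}, the L\'evy measure of $Y_\alpha$ in the plane is the law of a signed exponential of the Liouville field, with background charge $\alpha\gamma/2$ and no cosmological term.}
\end{Rem}

\subsection{Limit theorem for the rescaled textured balls}

\begin{theo}
\label{theo:limit}
Let $1<\alpha<\min(2,2d/\gamma^2)$, and let $\beta,\Delta$ be given by \eqref{eq:param}. Suppose that $\int|m|^pG(dm)<\infty$ for some $p>\alpha$, and that
$$
\lambda(\rho)\rho^d\sim\sqrt{2\pi\log\rho}\;\rho^{\alpha^2\gamma^2/2},\qquad\rho\to+\infty .
$$
Let $n(\rho)=\rho^{(\alpha-1/2)\gamma^2}$. Then $M_\rho/n(\rho)$ converges to $\sigma Y_\alpha$ in finite-dimensional distributions on $\DD$, where
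$$
\sigma^\alpha=\frac{c_\alpha}\gamma\int|m|^\alpha G(dm)\int r^\beta F(dr)\int_{B(0,1)}e^{\alpha\Delta k(z,z)}dz .
$$
\end{theo}

\begin{Rem}
{\rm The limit is universal, since $F$, $G$ and $k$ enter only through $\sigma$. The stability index is set by the growth of the intensity, so one model with weights $\pm1$ has a continuum of stable regimes. This mechanism is that of the random energy model \cite{BKL,BBM}. Kabluchko \cite{Kab} obtained from it stationary stable processes in one variable, as limits of sums of geometric L\'evy processes.}
\end{Rem}

\subsection{Reflection positivity}

\subsubsection{The planar case}

\begin{theo}
\label{theo:plane}
Let $d=2$. For all $1<\alpha<2$ and $2<\beta<2\alpha$, the field $Y_\alpha$ is reflection positive.
\end{theo}
By Remark~\ref{rem:range}, this covers every index that a model of weighted grains can produce, apart from the two endpoints. The proof rests on the Markov property of the planar free field, as in Nelson \cite{Nel}, and as in \cite{GKRV} for Liouville theory.

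\subsubsection{An obstruction in higher dimension}

\begin{df}
\label{df:thick}
A stable field is \emph{thick} if there are $q>0$ and a radial $\psi\in\DD$, supported in $B(0,1)$, with the following property. For $\phi$ in a set of positive $\Sigma$-measure, the set
$$
T(\phi)=\Big\{x:\ \Big|\phi\Big(\psi\Big(\frac{\cdot-x}\eps\Big)\Big)\Big|>\eps^q\ \mbox{ for all small enough }\eps\in2^{-\mathbb N}\Big\}
$$
has positive Lebesgue measure. Otherwise the field is \emph{lacunary}.
\end{df}
A field is thick if $\Sigma$ charges the non-zero locally integrable functions, by Lebesgue's differentiation theorem. This covers $Z_\alpha$, and all moving averages and grain models with locally integrable kernels. A field is also thick if $\Sigma$ charges the positive measures whose upper local dimension is finite on a set of positive volume. White noise is lacunary.

\begin{theo}
\label{theo:nogo}
Let $d\geq3$. A stationary, isotropic, ergodic and thick stable field is never reflection positive.
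\end{theo}

\begin{cor}
\label{cor:dicho}
Let $d\geq2$, $1<\alpha<2$ and $d<\beta<\alpha d$. The following are equivalent.
\begin{description}
\item{i)} There is a stationary, isotropic, ergodic, thick and reflection positive $\alpha$-stable field which is self-similar with index $(d-\beta)/\alpha$.
\item{ii)} $Y_\alpha$ is reflection positive.
\item{iii)} $d=2$.
\end{description}
\end{cor}

\begin{Rem}
{\rm The obstruction is specific to $\alpha<2$, because $Z_2$ is mixing and reflection positive for $d\geq3$ and $2d-2\leq\beta<2d$. Thickness cannot simply be dropped, because white noise is reflection positive. We do not determine whether some lacunary field with dependence can be ergodic and reflection positive when $d\geq3$.}
\end{Rem}

\section{Proof of the results}
\label{sec:proof}

\subsection{Preliminary lemmas}

We first transfer reflection positivity to the L\'evy measure. For fields with moments, this corresponds to the conditional reflection positivity of \cite[Section~5]{AGW}. Let $\mathcal F_+$ be the $\sigma$-field generated by the $\phi(f)$ with $f$ supported in $\HH$. Let $L^2_+$ be the space of $\mathcal F_+$-measurable elements of $L^2(Q)$ which vanish on $\{\phi|_\HH=0\}$. For $f,f'$ supported in $\HH$, put $E_f(\phi)=e^{i\phi(f)}-1\in L^2_+$ and
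$$
\Pi(f,f')=Q\big(E_f\,\overline{E_{f'}\circ\theta}\big).
$$

\begin{lemme}
\label{lemme:RP}
For a stationary isotropic stable field $X$, the following are equivalent:
(a) $X$ is reflection positive;
(b) $\Pi$ is a positive semi-definite kernel;
(c) $Q(A\,\overline{A\circ\theta})\geq0$ for all $A\in L^2_+$.
\end{lemme}
{\bf Proof.}
By \eqref{eq:Q} and the symmetry of $Q$,
$$
\Pi(f,f')=N(f)^\alpha+N(f')^\alpha-N(f-\theta f')^\alpha .
$$
Under (b), the kernel $\ee[e^{iX(f-\theta f')}]=e^{-N(f)^\alpha}e^{-N(f')^\alpha}e^{\Pi(f,f')}$ is positive semi-definite by Schur's product theorem. Under (a), the kernel
$$
\ee\big[(e^{isX(f)}-1)(e^{-isX(\theta f')}-1)\big]=s^\alpha\Pi(f,f')+o(s^\alpha),\qquad s\downarrow0,
$$
is positive semi-definite, which gives (b).

For the equivalence with (c), it suffices to show that the $E_f$ span a dense subspace of $L^2_+$. Let $A\in L^2_+$ be orthogonal to all of them. Since $e^{i\phi(f')}E_f=E_{f+f'}-E_{f'}$, the finite complex measure $\bar AE_f\,dQ$ on $\mathcal F_+$ has zero characteristic functional. Hence $\bar AE_f=0$ almost everywhere. Letting $f$ run through the rational multiples of a dense sequence, we get $A=0$.
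\CQFD

\medskip
The next lemma is a form of the classical K\"all\'en--Lehmann, or infrared, bound (compare \cite{FSS}). We need it for the infinite measure $Q$, with a constant that does not depend on the observable.

\begin{lemme}
\label{lemme:KL}
Let $d\geq3$, and let $X$ be a stationary, isotropic, ergodic and reflection positive stable field. Let $A\in L^2(Q)$ be real and invariant under the orthogonal group. Suppose that $A$ is a measurable function of $\phi|_{B(0,2)}$ and vanishes when this restriction vanishes. Let $A_x$ be the translate of $A$ located in $B(x,2)$. Then
$$
Q(AA_x)\leq(5/|x|)^{d-2}\,Q(A^2),\qquad|x|\geq5 .
$$
\end{lemme}
{\bf Proof.}
Assume $Q(A^2)=1$. Translations act measurably, hence strongly continuously, on the separable space $L^2(Q)$. So $Q(AA_x)=\Gamma(|x|)$, with $\Gamma$ continuous and $|\Gamma|\leq1$.

If $x_d,y_d\geq2$, then $A_x\in L^2_+$ and $A_y\circ\theta=A_{\theta y}$. By Lemma~\ref{lemme:RP}, the kernel $\Gamma(|x-\theta y|)$ is positive semi-definite on $\{x_d\geq2\}$. A bounded continuous positive definite function on the semigroup $\real^{d-1}\times[0,\infty)$ is a Fourier--Laplace transform (Bochner--Bernstein theorem, see \cite{BCR}). Thus there is a positive measure $\nu$ such that
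\begin{equation}
\label{eq:FL}
\Gamma\big(\sqrt{t^2+|x'|^2}\big)=\int_{\real^{d-1}\times[0,\infty)}e^{ip\cdot x'-Et}\,\nu(dp,dE),\qquad t\geq4,\ x'\in\real^{d-1}.
\end{equation}
In particular, $\Gamma$ is non-increasing on $[4,\infty)$ and extends analytically to $\{\mathrm{Re}\,t>4\}$.

Fix $t>5$ and a unit vector $v\in\real^{d-1}$. Take $x'=sv$ in \eqref{eq:FL}. As a function of $s$, the right side is the Fourier transform of a finite positive measure. The left side is analytic near the imaginary segment $\{is:|s|<\sqrt{t^2-16}\}$. The strip of convergence of such a transform is bounded by singularities on the imaginary axis \cite[Theorem~7.1.1]{Luk}, so \eqref{eq:FL} remains true on that segment. At $x'=-i(t-5)v$, it gives
$$
\int e^{t(p\cdot v-E)-5p\cdot v}\,\nu(dp,dE)=\Gamma(\sqrt{10t-25})\leq1 .
$$
Letting $t\to\infty$ shows that $p\cdot v\leq E$ almost everywhere. Hence $|p|\leq E$ almost everywhere. By \eqref{eq:FL}, the Laplacian of $\Gamma(|x|)$ at $(0,t)$ is $\int(E^2-|p|^2)e^{-Et}d\nu\geq0$. So $\Gamma(|x|)$ is subharmonic on $\{|x|>4\}$, and the maximum principle gives the lemma once we know that $\Gamma(\infty)=0$.

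By the mean ergodic theorem, $\Gamma(\infty)$ is the squared norm of the projection of $A$ on the translation invariant vectors. If it were positive, there would be a symmetric set $I$, invariant up to null sets, with $0<Q(I)<\infty$. Then $X$ would have the law of $X'+X''$, where $X'$ and $X''$ are independent and stationary, with L\'evy measures $Q|_{I^c}$ and $Q|_I$. The compound Poisson field $X''$ vanishes with probability at least $e^{-Q(I)}$. So the law of $X'$ is absolutely continuous with respect to that of $X$, and by ergodicity the two are equal. This contradicts the uniqueness of the L\'evy measure.
\CQFD

\medskip
The last lemma expresses the well-known fact that the Radon transform gains $(d-1)/2$ derivatives, hence at least one when $d\geq3$. We write points of $\real^d$ as $(r\cos t,x'',r\sin t)$, with $x''\in\real^{d-2}$.

\begin{lemme}
\label{lemme:Radon}
Let $d\geq3$. Let $j$ be a bounded Borel function supported in the unit ball of $\real^{d-1}$, and let $b$ be a bounded Borel function in $L^2(\real^d)$. For $y\in\real^d$ and $O\in SO(d)$, put
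$$
U_{y,O}(t)=\int b\big(y+O(r\cos t,x'',r\sin t)\big)\,j(r,x'')\,dr\,dx''.
$$
Then, with $dO$ the normalized Haar measure and $C$ depending only on $d$,
$$
\iint|U_{y,O}(t)-U_{y,O}(0)|^2dy\,dO\leq Ct^2\|j\|_\infty^2\|b\|_2^2 .
$$
\end{lemme}
{\bf Proof.}
Write $\zeta=(\zeta',\zeta_d)$ and $\hat\jmath(\zeta')=\int e^{i\zeta'\cdot x'}j(x')dx'$. The Fourier transform of $U_{y,O}(t)$ in $y$ is $\hat b(\xi)\hat\jmath(\zeta')$, where $\zeta$ is $O^{-1}\xi$ rotated by $-t$ in the plane $(x_1,x_d)$. The derivative of $\hat\jmath(\zeta')$ in $t$ is $\zeta_d\,\partial_1\hat\jmath(\zeta')$. Under $dO$, the vector $\zeta$ is uniform on the sphere of radius $L=|\xi|$. By the Plancherel theorem and the Cauchy--Schwarz inequality in $t$, it suffices to bound the mean of $\zeta_d^2|\partial_1\hat\jmath(\zeta')|^2$ on this sphere by $C\|j\|_\infty^2$. This is clear for $L\leq1$. For $L>1$, the surface element of each hemisphere is $L|\zeta_d|^{-1}d\zeta'$, so the mean is at most $CL^{3-d}\|\partial_1\hat\jmath\|_2^2\leq C\|j\|_\infty^2$.
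\CQFD

\subsection{Proof of Proposition \ref{prop:balls}}

The L\'evy measure of $Z_\alpha$ is carried by the functions $m\ind_{B(x,r)}$. If $Z_\alpha$ were M\"obius covariant, its dimension would be $\Delta=(\beta-d)/\alpha>0$. Apply covariance to the inversion $g(x)=x/|x|^2$, on the annulus $\{1/2<|x|<2\}$. The L\'evy measure of the restricted field would be invariant under $\phi\mapsto|x|^{-2\Delta}\phi\circ g$. This is impossible, since that map sends a function with exactly one non-zero value to a function with infinitely many.

Next, if the sphere $\partial B(x,r)$ crosses $\partial\HH$, the restriction of $m\ind_{B(x,r)}$ to $\HH$ determines $(m,x,r)$. Let $I_\pm\in\mathcal F_+$ be the event that $\phi|_\HH$ is such a restriction with $m,r\in[1,2]$, $|x|\leq1$ and $\pm x_d\in[1/4,1/2]$. These events are disjoint and have finite positive measure, and $\theta$ exchanges them up to null sets. So $A=\ind_{I_+}-\ind_{I_-}\in L^2_+$ satisfies $Q(A\cdot A\circ\theta)=-Q(A^2)<0$. We conclude by Lemma~\ref{lemme:RP}.
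\CQFD

\subsection{Proof of Theorem \ref{theo:conformal}}

By (C1), $N(f)\leq C\|f\|_\infty$ for $f$ supported in a fixed ball, so $Y_\alpha$ is well defined.

\medskip\noindent
{\bf Proof of i).}
Let $\omega,\omega'$ be reference measures and $\xi=h(\omega'-\omega)$. Then $h^{\omega'}=h^\omega-\xi$. The variances of the two mollified fields differ by $w_{\omega'}-w_\omega+o(1)$. Since $\Delta+\gamma^2/2=\alpha\gamma^2/2$, we get
\begin{equation}
\label{eq:change}
\mu^{\omega'}=\exp\Big(-\gamma\xi-\frac{\alpha\gamma^2}2(w_{\omega'}-w_\omega)\Big)\mu^\omega .
\end{equation}
With $e'=\int u_\omega\,d\omega'$, we have
$$
v(x):=\mathrm{Cov}(h^\omega(x),\xi)=u_\omega(x)-u_{\omega'}(x)+e'-e_\omega,\qquad
s^2:=\mathrm{Var}\,\xi=2e'-e_\omega-e_{\omega'} .
$$
Hence $w_{\omega'}-w_\omega=s^2-2v$, and
$$
\ee[|\mu^{\omega'}(f)|^\alpha]=\ee\Big[e^{-\alpha\gamma\xi-\alpha^2\gamma^2s^2/2}\,\big|\mu^\omega(e^{\alpha\gamma^2v}f)\big|^\alpha\Big].
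$$
By the Cameron--Martin theorem, the first factor shifts $h^\omega$ by $-\alpha\gamma v$. This multiplies $\mu^\omega$ by $e^{-\alpha\gamma^2v}$, so the right side equals $\ee[|\mu^\omega(f)|^\alpha]$.

\medskip\noindent
{\bf Proof of ii).}
Let $g$ be a M\"obius transformation and $\ell=\log|g'|$. Choose $\omega$ with a smooth density and with support not containing $g^{-1}(\infty)$. Its image $g\omega$ is a reference measure. The identity $|g(x)-g(y)|^2=|g'(x)||g'(y)||x-y|^2$ gives
$$
u_{g\omega}\circ g=u_\omega+\tfrac12\ell+\tfrac12\omega(\ell),\qquad e_{g\omega}=e_\omega+\omega(\ell).
$$
Therefore $C_{g\omega}(g(x),g(y))=C_\omega(x,y)$ and $w_{g\omega}\circ g=w_\omega+\ell$. By (C3), $\mu^{g\omega}(f)$ has the law of $\mu^\omega(|g'|^{d-\Delta}f\circ g)$. By i), $N(f)=N(|g'|^{d-\Delta}f\circ g)$.

\medskip\noindent
{\bf Proof of iii).}
Let $B$ be a ball containing the supports of $f_1$ and $f_2$. For real $s,t$, we have $\big||s+t|^\alpha-|s|^\alpha-|t|^\alpha\big|\leq C|st|^{\alpha/2}$. So it suffices to bound $\ee[(\mu^\omega(B)\mu^\omega(B+a))^{\alpha/2}]$ for one reference measure $\omega$, which may depend on $a$.

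Fix $\omega_0$, let $\omega_a$ be its translate by $a$, and take $\omega=(\omega_0+\omega_a)/2$. On $B\cup(B+a)$, each of $u_\omega$, $e_\omega$ and $w_\omega$ equals $\frac12\log|a|+O(1)$. With $\xi=h(\omega_a-\omega_0)/2$, formula \eqref{eq:change} yields
$$
\mu^\omega(B)\leq Ce^{-\gamma\xi}|a|^{-\alpha\gamma^2/4}\mu^{\omega_0}(B),\qquad
\mu^\omega(B+a)\leq Ce^{\gamma\xi}|a|^{-\alpha\gamma^2/4}\mu^{\omega_a}(B+a).
$$
The variable $\xi$ cancels in the product. The Cauchy--Schwarz inequality then gives the bound $C|a|^{-\alpha^2\gamma^2/4}\ee[\mu^{\omega_0}(B)^\alpha]$. Mixing follows, because the variables $e^{iY_\alpha(f)}$ span a dense subspace of the square integrable functionals of $Y_\alpha$.

\medskip\noindent
{\bf Proof of iv).}
Two stable integrals with $\alpha<2$ are independent only if the product of the integrands vanishes almost everywhere \cite[Theorem~3.5.3]{ST}. By (C1), $\mu^\omega(f_1)\mu^\omega(f_2)>0$ almost surely.
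\CQFD

\subsection{Proof of Theorem \ref{theo:limit}}

By the Cram\'er--Wold device, we may fix one function $f\in\DD$. Decreasing $p$, we assume $\alpha<p<\min(2,2d/\gamma^2)$. Let $\Psi(t)=\int(1-\cos mt)G(dm)$, so that $0\leq\Psi(t)\leq C\min(1,|t|^p)$. Fix a reference measure $\omega$ with a smooth density, and a ball $B$ containing the supports of $f$ and $\omega$.

Let $K^{z,r}$ be the chaos of $H^{z,r}(y)=H(z+y/(\rho r))$, $y\in B$. Put $f^{z,r}(y)=f(y)\ind_{\{|z+y/(\rho r)|<1\}}$. The change of variable $x=-\rho rz$ gives
\begin{equation}
\label{eq:char}
-\log\ee\big[e^{iM_\rho(f)/n(\rho)}\big]=\iint\lambda(\rho)\rho^d\;\ee\Big[\Psi\Big(\frac{K^{z,r}(f^{z,r})}{n(\rho)}\Big)\Big]\,dz\;r^dF(dr).
\end{equation}
For large $\rho$, only $|z|\leq3/2$ contributes. For fixed $z$ and large $\rho$, $f^{z,r}$ equals $f$ if $|z|<1$ and $0$ if $|z|>1$. All terms $o(1)$ below are uniform in $|z|\leq3/2$, in $r$ in the support of $F$, and in $y,y'\in B$.

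\medskip\noindent
{\bf Step 1: removing the local mean.}
Let $\kappa=k(z,z)+\log r$ and $b=\kappa-e_\omega$. The covariance of $H^{z,r}$ is $-\log|y-y'|+\log\rho+\kappa+o(1)$. The variable $\xi=H^{z,r}(\omega)$ therefore has variance $s^2=\log\rho+b+o(1)$, and
$$
\mathrm{Cov}(H^{z,r}(y),\xi)=s^2-v(y),\qquad v=u_\omega-e_\omega+o(1).
$$
Write $H^{z,r}=(1-v/s^2)\xi+\widetilde H$. The field $\widetilde H$ is independent of $\xi$, and its covariance is $C_\omega+o(1)$. Let $\widetilde K$ be its chaos.

Adding to a field an independent Gaussian constant of variance $\delta$ adds $\delta$ to its covariance. It multiplies the chaos by an independent factor which tends to $1$ in $L^p$ as $\delta\to0$. So we can compare $\widetilde K$ and $K^\omega$ by (C2) in both directions. It follows that $\ee[\widetilde K(B)^p]$ is bounded, and that the Laplace functional of $\widetilde K$ on $B$ converges to that of $K^\omega$. Hence $\widetilde K(\varphi)$ converges in law to $K^\omega(\varphi)$ for every bounded Borel function $\varphi$ on $B$.

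\medskip\noindent
{\bf Step 2: integrating over the local mean.}
Write $\xi=\alpha\gamma s^2+t$. Then
\begin{eqnarray*}
K^{z,r}&=&\exp\Big(\gamma\Big(1-\frac v{s^2}\Big)\xi-\frac{\gamma^2(s^2-v)^2}{2s^2}\Big)\widetilde K\\
&=&n(\rho)\exp\Big(\gamma t\Big(1-\frac v{s^2}\Big)+(\alpha-\tfrac12)\gamma^2b-2\Delta v+o(1)\Big)\widetilde K,
\end{eqnarray*}
where the $o(1)$ does not depend on $t$. For fixed $t$, $r$ and $|z|<1$, the variable $K^{z,r}(f^{z,r})/n(\rho)$ thus converges in law to
$$
e^{\gamma t}\,e^{(\alpha-1/2)\gamma^2b+\Delta e_\omega}\,\mu^\omega(f).
$$
The density of $t$, multiplied by $\lambda(\rho)\rho^d$, equals
$$
(1+o(1))\exp\Big(-\frac{\alpha^2\gamma^2b}2-\alpha\gamma t-\frac{t^2}{2s^2}\Big)\leq Ce^{-\alpha\gamma t}.
$$
Fix $p'\in(\alpha,p)$. For large $\rho$, the conditional expectation given $t$ of the term $\Psi(\cdots)$ in \eqref{eq:char} is at most $C\min(1,e^{p'\gamma t})$. So dominated convergence applies in $(t,z,r)$. Finally,
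$$
\int_\real\Psi(e^{\gamma t}x)e^{-\alpha\gamma t}dt=\frac{c_\alpha}\gamma|x|^\alpha\int|m|^\alpha G(dm),\qquad x\in\real,
$$
and
$$
\alpha(\alpha-\tfrac12)\gamma^2b+\alpha\Delta e_\omega-\tfrac12\alpha^2\gamma^2b=\alpha\Delta\kappa .
$$
Since $r^de^{\alpha\Delta\kappa}=r^\beta e^{\alpha\Delta k(z,z)}$, the right side of \eqref{eq:char} converges to $\sigma^\alpha\ee[|\mu^\omega(f)|^\alpha]$.
\CQFD

\subsection{Proof of Theorem \ref{theo:plane}}

Identify $\real^2$ with $\mathbb C$, so that $\theta x=\bar x$. By Theorem~\ref{theo:conformal}-i), we may put the reference measure on the mirror: let $\omega$ be the uniform law on the real segment $[-1,1]$. Then $u_\omega\circ\theta=u_\omega$, and for $x,y\in\HH$,
\begin{equation}
\label{eq:split}
C_\omega(x,y)=C_\omega(x,\bar y)+\log\frac{|x-\bar y|}{|x-y|}.
\end{equation}
The last term is a multiple of the Dirichlet Green function of $\HH$, hence a covariance. For the first term, use $-\log|\zeta|=\mathrm{Re}\int_0^\infty(e^{is\zeta}-e^{-s})\,ds/s$, valid for $\mathrm{Im}\,\zeta>0$. It gives
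$$
C_\omega(x,\bar y)=\mathrm{Re}\int_0^\infty\Big(e^{isx}-\frac{\sin s}s\Big)\overline{\Big(e^{isy}-\frac{\sin s}s\Big)}\,\frac{ds}s .
$$
(To justify this, first shift $\omega$ by $i\delta$ and then let $\delta\downarrow0$.) So $C_\omega(x,\bar y)$ is the covariance of a smooth Gaussian field $h_0$ on $\HH$.

Let $h_+$ and $h_-$ be Gaussian fields on $\HH$ with the Green covariance, independent of each other and of $h_0$. By \eqref{eq:split}, the pair $(h^\omega,h^\omega\circ\theta)$ restricted to $\HH$ has the law of $(h_0+h_+,h_0+h_-)$. We realize it in this way. Since $w_\omega\circ\theta=w_\omega$, the restrictions to $\HH$ of $\mu^\omega$ and of $\theta\mu^\omega$ are independent and identically distributed given $h_0$.

For $f$ supported in $\HH$, put $\Phi_m(f)=\ee[e^{im\mu^\omega(f)}-1\mid h_0]$. Then
$$
\Pi(f,f')=\frac1{2c_\alpha}\int_\real\ee\big[\Phi_m(f)\overline{\Phi_m(f')}\big]\frac{dm}{|m|^{1+\alpha}} .
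$$
This kernel is positive semi-definite, and Lemma~\ref{lemme:RP} applies.
\CQFD

\subsection{Proof of Theorem \ref{theo:nogo}}

Suppose that $X$ satisfies the hypotheses and is reflection positive. We shall build local observables $A$ which are almost invariant under translations, in contradiction with Lemma~\ref{lemme:KL}. Under the measure $A^2dQ$, we consider averages of a bounded observable over half-planes, as a function of the angle. Their variogram is almost concave by reflection positivity. It is almost quadratic near zero by Lemma~\ref{lemme:Radon}. These two facts force it to be small everywhere.

Below, $\eps\in2^{-\mathbb N}$ tends to $0$ and constants do not depend on it. We set
$$
\Lambda=(\log\eps)^2,\qquad\eta=\eps^{1/3}.
$$

\medskip\noindent
{\bf Step 1: the observable.}
Let $\chi\in\DD$ be a radial probability density supported in $B(0,1)$. Define functions of $\phi$ by
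$$
a(x)=\ind_{\{|\phi(\psi((\cdot-x)/\eps))|>\eps^q\}},\qquad S_y=\int a(x)\chi(x-y)\,dx,\qquad S=S_0 .
$$
Since $\psi$ is radial, $a$ is covariant under isometries. By \eqref{eq:Q} and the continuity of $N$,
\begin{equation}
\label{eq:upper}
Q(S_y)=Q(a(0))\leq C\eps^{-C}.
\end{equation}

If $T(\phi)$ has positive volume, the density theorem provides $y\in\mathbb Q^d$ and $r\in2^{-\mathbb N}$ with $\int_{T(\phi)}r^{-d}\chi((x-y)/r)\,dx>0.95$. By countability, one pair $(y,r)$ works on a set of positive $Q$-measure. Translating and dilating $X$ preserves the hypotheses, so after increasing $q$ we may assume $y=0$ and $r=1$. Then $\liminf_{\eps\to0}S>0.95$ on a set of positive $Q$-measure. By Fatou's lemma,
\begin{equation}
\label{eq:lower}
Q(S>0.9)\geq c\quad\mbox{for small }\eps.
\end{equation}

Put
$$
A_y=e^{\Lambda S_y/2}-1,\qquad A=A_0,\qquad R_y=\Lambda e^{\Lambda/2}S_y,\qquad\mathcal Z=Q(A^2).
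$$
Note that
\begin{equation}
\label{eq:R}
e^{\Lambda s}-1\leq R_y\quad\mbox{whenever }0\leq s\leq\min(S_y,1/2).
\end{equation}
In particular $A\leq R_0$, so $\mathcal Z<\infty$. By \eqref{eq:lower}, $\mathcal Z\geq ce^{0.9\Lambda}$. With \eqref{eq:upper}, this gives, for small $\eps$,
\begin{equation}
\label{eq:negl}
Q(a(0))\leq Q(R_y)\leq\eps\mathcal Z .
\end{equation}
Let $P$ be the probability measure $A^2dQ/\mathcal Z$. It is invariant under the orthogonal group.

\medskip\noindent
{\bf Step 2: $P$ is almost reflection positive.}
Let $S^+=\int_{x_d>\eps}a\chi$, $S^-=S^+\circ\theta$ and $A^\pm=e^{\Lambda S^\pm}-1$. Then $A^+\in L^2_+$ and $S^\pm\leq1/2$. Moreover $0\leq S-S^+-S^-\leq\min(S,C\eps)$. We have
$$
A^2-A^+A^-=\big(e^{\Lambda S}-e^{\Lambda(S^++S^-)}\big)-2A+A^++A^- .
$$
Since $e^{\Lambda S}\leq2A^2+2$, the bracket lies between $0$ and $C\Lambda\eps A^2+2\Lambda S$. By \eqref{eq:R},
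$$
|A^2-A^+A^-|\leq C\Lambda\eps A^2+6R_0 .
$$
Let $W$ be real, bounded and $\mathcal F_+$-measurable. Apply Lemma~\ref{lemme:RP} to $WA^+$ and use \eqref{eq:negl}. We obtain
\begin{equation}
\label{eq:almost}
P(W\cdot W\circ\theta)\geq-C\Lambda\eps\|W\|_\infty^2 .
\end{equation}

\medskip\noindent
{\bf Step 3: half-plane averages at small angles.}
Let $j(r,x'')=r\,\partial_1\chi(r,x'',0)\ind_{\{r>\eta\}}$. Define $U_{y,O}(t)$ as in Lemma~\ref{lemme:Radon}, with $b=a\ind_{B(0,2)}$. These variables are bounded by a constant. Put
$$
U=U_{0,\mathrm{Id}},\qquad V(t)=P\big((U(t)-U(0))^2\big).
$$
Under $P$, the process $U$ is stationary on the circle, so $V$ is even. For $|y|\leq1/\Lambda$ and $O\in SO(d)$, the invariance of $Q$ gives
\begin{equation}
\label{eq:moved}
\mathcal Z\,V(t)=Q\Big(A_y^2\,\big(U_{y,O}(t)-U_{y,O}(0)\big)^2\Big).
\end{equation}
For such $y$, we claim that $A_y^2\leq CA^2+R_y$. If $S_y\leq1/2$, then $A_y^2\leq e^{\Lambda S_y}-1\leq R_y$. If $S_y>1/2$, we use $|S_y-S|\leq C/\Lambda$, which gives $A^2\geq e^{\Lambda S}/2\geq ce^{\Lambda S_y}$.

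Insert this bound in \eqref{eq:moved}, and average over $O$ and over $|y|\leq1/\Lambda$. Lemma~\ref{lemme:Radon}, applied for each $\phi$, and \eqref{eq:negl} yield
\begin{equation}
\label{eq:small}
V(t)\leq C\Lambda^dt^2+C\eps .
\end{equation}

\medskip\noindent
{\bf Step 4: all angles.}
We have $U(t)\circ\theta=U(-t)$. For $\eta/2\leq t\leq\pi-\eta/2$, the variable $U(t)$ is $\mathcal F_+$-measurable, because $\eta\sin(\eta/2)>\eps$. Let $\tau\in[\eta,\pi]$, and apply \eqref{eq:almost} to $W=U(\tau/2+\eta)-U(\tau/2)$. By the stationarity of $U$,
$$
V(\tau+2\eta)-2V(\tau+\eta)+V(\tau)=-2P(W\cdot W\circ\theta)\leq C\Lambda\eps .
$$
Any $t\in[\eta,\pi]$ can be written $t=\tau+l\eta$, with $\tau\in[\eta,2\eta)$ and an integer $0\leq l\leq\pi/\eta$. Summing the second differences and using \eqref{eq:small} and $\eps=\eta^3$, we get
$$
V(t)\leq V(\tau)+l\,V(\tau+\eta)+Cl^2\Lambda\eps\leq C\Lambda^d\eta .
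$$
By \eqref{eq:small}, the same bound holds on $[0,\eta]$. Hence $\sup_tV(t)\leq C\Lambda^d\eta$.

Now let $D=\int a(x)\,\partial_1\chi(x)\,dx$. Since $\chi$ is radial,
$$
\partial_1\chi(r\cos t,x'',r\sin t)=\cos t\;\partial_1\chi(r,x'',0).
$$
In cylindrical coordinates, and because $\cos t$ has mean zero, this gives
$$
D=\int_{-\pi}^\pi\cos t\,\big(U(t)-U(0)\big)\,dt+O(\eta).
$$
Consequently,
\begin{equation}
\label{eq:D}
P(D^2)\leq C\Lambda^d\eta .
\end{equation}

\medskip\noindent
{\bf Step 5: conclusion.}
Let $e_1$ be the first basis vector. The derivative of $A_{se_1}$ in $s$ is a translate of $-\frac\Lambda2e^{\Lambda S/2}D$. By Minkowski's inequality and the stationarity of $Q$,
$$
Q\big((A_{10e_1}-A)^2\big)\leq25\Lambda^2\,Q(e^{\Lambda S}D^2)\leq50\Lambda^2\big(\mathcal Z\,P(D^2)+Q(D^2)\big).
$$
Since $D$ is bounded, $Q(D^2)\leq CQ(a(0))\leq C\eps\mathcal Z$. With \eqref{eq:D}, we find
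$$
\frac{Q\big((A_{10e_1}-A)^2\big)}{Q(A^2)}\leq C\Lambda^{d+2}\eps^{1/3}\longrightarrow0 .
$$
On the other hand, $A$ satisfies the hypotheses of Lemma~\ref{lemme:KL}. So the left side is at least $2(1-2^{2-d})\geq1$. This is a contradiction.
\CQFD

\subsection{Proof of Corollary \ref{cor:dicho}}

By Theorems~\ref{theo:conformal}, \ref{theo:plane} and \ref{theo:nogo}, it remains only to check that $Y_\alpha$ is thick. Let $|x|\leq1$ and $\eps\leq1$. On the unit ball, the covariance of $y\mapsto h^\omega(x+\eps y)$ is at most $C_\omega+\log(1/\eps)+C$. This is the covariance of the sum of $h^\omega$ and an independent Gaussian constant. By (C2) and (C1),
$$
\ee\big[\mu^\omega(B(x,\eps))^{-1}\big]\leq C\eps^{-d-\gamma^2}.
$$
Take $q>d+\gamma^2$, and a radial $\psi\geq\ind_{B(0,1/2)}$ in $\DD$ with support in $B(0,1)$. By Markov's inequality and the Borel--Cantelli lemma, $x\in T(\mu^\omega)$ almost surely. By Fubini's theorem, $T(\mu^\omega)$ almost surely has positive volume.
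\CQFD

\begin{thebibliography}{99}

\bibitem{AG} S. Albeverio, H. Gottschalk. Quantum fields obtained from convoluted generalized white noise never have positive metric. arXiv:1506.01329.

\bibitem{AGW} S. Albeverio, H. Gottschalk, J.-L. Wu. Convoluted generalized white noise, Schwinger functions and their analytic continuation to Wightman functions. {\it Rev. Math. Phys.} 8 (1996). arXiv:math-ph/0409056.

\bibitem{BBM} G. Ben Arous, L. Bogachev, S. Molchanov. Limit theorems for sums of random exponentials. {\it Probab. Theory Related Fields} 132 (2005).

\bibitem{BP} N. Berestycki, E. Powell. {\it Gaussian free field and Liouville quantum gravity.} arXiv:2404.16642.

\bibitem{BCR} C. Berg, J. P. R. Christensen, P. Ressel. {\it Harmonic Analysis on Semigroups.} Springer, 1984.

\bibitem{BEK} H. Bierm\'e, A. Estrade, I. Kaj. Self-similar random fields and rescaled random balls models. {\it J. Theoret. Probab.} 23 (2010).

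\bibitem{BKL} A. Bovier, I. Kurkova, M. L\"owe. Fluctuations of the free energy in the REM and the $p$-spin SK models. {\it Ann. Probab.} 30 (2002).

\bibitem{BD} J.-C. Breton, C. Dombry. Rescaled weighted random ball models and stable self-similar random fields. {\it Stochastic Process. Appl.} 119 (2009).

\bibitem{CGPR} F. Camia, A. Gandolfi, G. Peccati, T. R. Reddy. Brownian loops, layering fields and imaginary Gaussian multiplicative chaos. arXiv:1908.05881.

\bibitem{DKRV} F. David, A. Kupiainen, R. Rhodes, V. Vargas. Liouville quantum gravity on the Riemann sphere. {\it Comm. Math. Phys.} 342 (2016).

\bibitem{Dob} R. L. Dobrushin. Gaussian and their subordinated self-similar random generalized fields. {\it Ann. Probab.} 7 (1979).

\bibitem{FL} R. L. Frank, E. H. Lieb. Inversion positivity and the sharp Hardy--Littlewood--Sobolev inequality. {\it Calc. Var. Partial Differential Equations} 39 (2010).

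\bibitem{FSS} J. Fr\"ohlich, B. Simon, T. Spencer. Infrared bounds, phase transitions and continuous symmetry breaking. {\it Comm. Math. Phys.} 50 (1976).

\bibitem{GKRV} C. Guillarmou, A. Kupiainen, R. Rhodes, V. Vargas. Conformal bootstrap in Liouville theory. {\it Acta Math.} 233 (2024).

\bibitem{Heg} G. C. Hegerfeldt. From Euclidean to relativistic fields and on the notion of Markoff fields. {\it Comm. Math. Phys.} 35 (1974).

\bibitem{Kab} Z. Kabluchko. Functional limit theorems for sums of independent geometric L\'evy processes. {\it Bernoulli} 17 (2011). arXiv:0911.4139.

\bibitem{KSH} Z. Kabluchko, M. Schlather, L. de Haan. Stationary max-stable fields associated to negative definite functions. {\it Ann. Probab.} 37 (2009).

\bibitem{Kah} J.-P. Kahane. Sur le chaos multiplicatif. {\it Ann. Sci. Math. Qu\'ebec} 9 (1985).

\bibitem{KLNS} I. Kaj, L. Leskel\"a, I. Norros, V. Schmidt. Scaling limits for random fields with long-range dependence. {\it Ann. Probab.} 35 (2007).

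\bibitem{KT} I. Kaj, M. S. Taqqu. Convergence to fractional Brownian motion and to the Telecom process: the integral representation approach. In {\it In and Out of Equilibrium 2}, Birkh\"auser, 2008.

\bibitem{LO} T. Levy, Y. Oz. Liouville conformal field theories in higher dimensions. {\it J. High Energy Phys.} (2018).

\bibitem{Luk} E. Lukacs. {\it Characteristic Functions}, 2nd ed. Griffin, 1970.

\bibitem{Nel} E. Nelson. The free Markoff field. {\it J. Funct. Anal.} 12 (1973).

\bibitem{OS} K. Osterwalder, R. Schrader. Axioms for Euclidean Green's functions. {\it Comm. Math. Phys.} 31 (1973).

\bibitem{RV} R. Rhodes, V. Vargas. Gaussian multiplicative chaos and applications: a review. {\it Probab. Surv.} 11 (2014).

\bibitem{ST} G. Samorodnitsky, M. S. Taqqu. {\it Stable Non-Gaussian Random Processes.} Chapman \& Hall, 1994.

\bibitem{Sha} A. Shamov. On Gaussian multiplicative chaos. {\it J. Funct. Anal.} 270 (2016).

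\end{thebibliography}

\end{document}
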